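\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\R{{\bf R}}
\def\pa{\partial}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\qed{\hfill$\Box$\medskip}

\begin{document}

\title{On the number of Ribaucour transformations needed to reach a given jet
of an orthogonal curvilinear coordinate system in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

An orthogonal curvilinear coordinate system $x(u_1,\dots,u_n)$ in $\R^n$,
$n\ge2$, is described by the equations
\begin{equation}\label{sys}
\pa_ix=H_iX_i,\qquad \pa_jX_i=\beta_{ij}X_j,\qquad
\pa_iH_j=\beta_{ij}H_i\qquad(i\ne j),
\end{equation}
where $X_1,\dots,X_n$ is an orthonormal frame and $H_i\neq0$. The sign of each
pair $(H_i,X_i)$ may be reversed at will. All functions below are real smooth
germs at $u=0$. We write $O_k$ for $O(|u|^k)$ and $e_i$ for the standard basis.

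A vector function $z$ is a {\it Combescure vector} of $x$ if
$\pa_iz=\theta_iX_i$ for some functions $\theta_i$. These functions satisfy
$\pa_i\theta_j=\beta_{ij}\theta_i$ for $i\neq j$. By Darboux's existence theorem
\cite[p.~335]{darboux}, there is exactly one such $z$ with a given value $z(0)$
and a given restriction of each $\theta_i$ to the $u_i$-axis. The form
$\la z,dx\ra$ is closed. If $d\varphi=\la z,dx\ra$ and $z(0)\ne0$, the
{\it Ribaucour transformation} \cite{darboux,bianchi,gt} is
\begin{equation}\label{rib}
\tilde x=x-\frac{2\varphi z}{|z|^2},\qquad
\tilde X_i=X_i-\frac{2\la z,X_i\ra z}{|z|^2},\qquad
\tilde H_i=H_i-\frac{2\varphi\theta_i}{|z|^2}.
\end{equation}
For constant $z$ it is a reflection in a hyperplane. A {\it chain of length $K$}
is a sequence $x\to x^{(1)}\to\dots\to x^{(K)}$ of such transformations in which
every member has all $H_i(0)\ne0$.

For $n=3$ Darboux gave a second description, by the linear system
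\begin{equation}\label{ud}
\pa_1\beta=\lambda^2\pa_1\alpha,\qquad \pa_2\beta=-\lambda^2\pa_2\alpha,\qquad
\pa_3(\alpha+\beta)=(\beta-\alpha)\pa_3M,\qquad\lambda=e^M .
\end{equation}
Its compatibility condition is an equation for the potential $M$:
\begin{equation}\label{up}
\pa_1\pa_2\pa_3M=\coth M\;\pa_1M\,\pa_2\pa_3M+\tanh M\;\pa_2M\,\pa_1\pa_3M .
\end{equation}
Let $M$ solve (\ref{up}) with $M(0)\neq0$. Then (\ref{ud}) has exactly one
solution with a given $\beta(0)$ and given values of $\alpha$ on the three axes.
If $\alpha(0)\beta(0)\ne0$, the {\it Ribaucour--Darboux transformation}
$\tilde M=-M+\ln|\beta/\alpha|$ gives a new potential \cite{darboux,g1}. The
absolute value affects only the sign of $\lambda$, which does not enter (\ref{ud}).

Ganzha \cite{g1} (see also \cite{g3}) proved that chains of Ribaucour--Darboux
transformations of any one potential realize every $N$-jet of a potential. Her
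induction adds $3N+3$ transformations in passing from $N$ to $N+1$, so it uses
$1+3N(N+1)/2$ of them. She conjectured that completeness also holds in $\R^n$.
Her theorem for the Moutard transformation \cite{g2} has a quadratic count as
well. The algebra of long chains is well understood, through the B\"acklund cube
of Ganzha and Tsarev \cite{gt} and the vectorial transformation of Liu and
Ma\~nas \cite{lm} and of Dajczer, Florit and Tojeiro \cite{dft}. We know of no
earlier work that determines how long a chain has to be.

In this paper we find that length exactly, in every dimension. Put
\[
\kappa(n,N)=\begin{cases} nN/2, & N\text{ even},\\ n(N+1)/2-1, & N\text{ odd}.\end{cases}
\]
In particular $\kappa(3,N)=\lceil 3N/2\rceil$.

\begin{theorem}\label{t1}
Let $x$ and $y$ be orthogonal coordinate systems in $\R^n$, $n\geq2$, and let
$\kappa=\kappa(n,N)$.

{\rm(a)} If $N\ge2$, there is a chain of length $\kappa$ starting at $x$ whose
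final frame agrees, up to signs, with the frame of $y$ modulo $O_N$.

{\rm(b)} If $N\ge6$ and $x(0)=y(0)$, the chain can be chosen so that
$x^{(\kappa)}=y+O_{N+1}$.
\end{theorem}

\begin{theorem}\label{t2}
For all $n\ge2$ and $N\ge2$ there is a system $y$, with $y(0)=0$, for which no
chain of length less than $\kappa(n,N)$ starting at the Cartesian system $x=u$
has the property in {\rm(a)}. Hence the number $\kappa(n,N)$ cannot be lowered in
either part of Theorem~\ref{t1}.
\end{theorem}

The same method makes the count linear in the original setting of \cite{g1}.

\begin{theorem}\label{t3}
Let $M$ solve {\rm(\ref{up})} with $M(0)\ne0$, and let $N\ge1$. Prescribe
arbitrarily the derivatives $\pa_i^p\pa_j^q$, $p+q\le N$, of a potential at the
origin, its value being nonzero. Then some chain of $\lfloor3N/2\rfloor+1$
Ribaucour--Darboux transformations starting at $M$ realizes all these numbers.
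\end{theorem}

The upper bounds are not proved by induction on $N$. We construct one explicit
chain at which the final jet depends submersively on the data of the
transformations, and we bring the general case close to it by a dilation. The
lower bound is a rank estimate for a partially known matrix. Problems of this
kind, for other patterns of known entries, are studied in \cite{w}.

\bigskip
\noindent{\sl Proof of Theorem \ref{t1}.} After motions and a rescaling of the
variables we may assume that $x=u+O_2$ and $y(0)=0$. Choose the signs so that the
Lam\'e coefficients $H_i$ of both systems are positive. Let $R$ be the matrix
whose columns form the frame of $y$ at the origin.

\medskip
{\bf Coordinates on jets.} To a system with frame $X_i$ and coefficients $H_i$
assign the numbers
\[
c^{ij}_{pq}=\pa_i^p\pa_j^q\la X_i,Re_j\ra(0)\quad(i<j,\ p+q<N),\qquad
h^i_p=\pa_i^pH_i(0)\quad(p<N).
\]

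\begin{lemma}\label{l1}
Let two systems have $X_i(0)=Re_i$. If their numbers $c$ coincide, their frames
agree modulo $O_N$. If their numbers $h$ and their values at $0$ also coincide,
the systems agree modulo $O_{N+1}$.
\end{lemma}

{\sl Proof.} Suppose that the frames agree modulo $O_k$, where $1\le k<N$. By
orthonormality, the difference of the $i$-th vectors is
$\sum_jS_{ij}Re_j+O_{k+1}$, where $S$ is skew and homogeneous of degree $k$. Both
frames satisfy $\la\pa_lX_i,X_j\ra=0$ for distinct $i,j,l$, so $\pa_lS_{ij}=0$.
Thus $S_{ij}$ depends only on $u_i,u_j$, and it vanishes because the numbers $c$
coincide. This proves the first claim and shows that the $\beta_{ij}$ agree modulo
$O_{N-1}$.

If the $H_j$ agree modulo $O_k$, $k<N$, the last equation in (\ref{sys}) shows
that the term of degree $k$ in their difference is a multiple of $u_j^k$. It
vanishes because the numbers $h$ coincide. So the differentials of the two systems
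agree modulo $O_N$. \qed

{\bf Steps in one direction.} Call $\sum f_i(u_i)e_i$ a product system, and give
it the frame $X_i=e_i$. Let $f=f_i$, and let $g(u_i)$ be any function with
$g(0)\neq f(0)$ and $g'(0)\ne0$. Put
\begin{equation}\label{w}
\frac{w'}{w}=\frac{(f+g)'}{f-g},\qquad w(0)=1,\qquad z=we_i,\qquad
\varphi=\frac{w(f-g)}2 .
\end{equation}
Then $\varphi'=wf'$, and (\ref{rib}) replaces $f$ by $g$. We call this a {\it step
in direction $i$}. Writing $u$ for $u_i$, we attach to it the operator
\[
Ts=-s+\frac2w\int_0^uw's\,du .
\]
Since $Tu^p=-u^p+O_{p+1}$, it is invertible on jets of every order. Integration by
parts gives
\begin{equation}\label{T}
T1=1-2/w,\qquad Tf=g+{\rm const}/w .
\end{equation}

For consecutive steps $f^0=u\to f^1\to\dots\to f^r$, with functions $w_k$ and
operators $T_k$, define the spaces
\[
{\cal A}_0=0,\qquad {\cal A}_k=T_k{\cal A}_{k-1}+\R w_k^{-1},\qquad
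{\cal B}_k={\cal A}_k+\R .
\]
By (\ref{T}), ${\cal B}_k=T_k{\cal B}_{k-1}+\R w_k^{-1}$. We call ${\cal B}_k$
{\it normal} if it contains a function $u^p+O_{p+1}$ for each $p=0,\dots,k$.

\begin{lemma}\label{l2}
Suppose that $h=1$ and $r\ge0$, or that $h\ne0$ and $r\ge2$. Then there are $r$
steps between affine functions such that $f^r$ has slope $h$ and ${\cal B}_r$ is
normal.
\end{lemma}

{\sl Proof.} Denote the slopes by $h_0=1,h_1,\dots,h_r$. In the first case take
all $h_k=1$. In the second take $h_1\notin\{0,-1,-h\}$ and $h_k=h$ for $k\ge2$.
Assuming that ${\cal B}_{k-1}$ is normal, we show that ${\cal B}_k$ is normal when
$\delta=f^{k-1}(0)-f^k(0)$ is small and nonzero.

In the variable $v=u/\delta$ the function $w_k$ becomes the solution of
\[
\frac{W'}W=\frac{h_{k-1}+h_k}{1+(h_{k-1}-h_k)v},\qquad W(0)=1,
\]
which does not depend on $\delta$, and $T_k$ becomes the operator $T$ of $W$. As
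$\delta\to0$, a suitable basis of ${\cal B}_{k-1}$ tends coefficientwise to the
basis $1,v,\dots,v^{k-1}$ of the space $\Pi$ of polynomials of degree less than
$k$. Normality is the nonvanishing of a determinant of Taylor coefficients. It
therefore suffices to check that
\[
T\Pi+\R W^{-1}=\Pi+\R W^{-1}\quad\text{and}\quad(W^{-1})^{(k)}(0)\ne0 .
\]
If $h_{k-1}=h_k$, then $W=e^{2h_kv}$, and $Tv^p$ is a monic polynomial of degree
$p$ plus a multiple of $W^{-1}$. Both claims follow. Otherwise $k\le2$, and the
first claim follows from (\ref{T}). The derivative in the second equals
$-(h_0+h_1)$ for $k=1$ and $2h_1(h_1+h_2)$ for $k=2$, so it is nonzero. \qed

{\bf The model chain.} If $N=2m$, put $r_i=m-1$ for all $i$. If $N=2m+1$, put
$r_i=m$ for $i<n$ and $r_n=m-1$. Then
\begin{equation}\label{r}
r_i+r_j\ge N-2\quad(i\ne j),\qquad n+\sum_ir_i=\kappa,
\end{equation}
and all $r_i\ge2$ when $N\ge6$.

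The average of $\det(I-RD)$ over the matrices $D={\rm diag}(\ve_i)$,
$\ve_i=\pm1$, equals $1$. Fix $D$ so that $I-Q$ is invertible for $Q=RD$.

Start at the Cartesian system. For $i=1,\dots,n$ in turn, make $r_i$ steps in
direction $i$ as in Lemma~\ref{l2}. Take the final slope to be $1$ in case (a) and
$\ve_ih^i_0(y)$ in case (b). Call this the first stage, and let $f$ be the
resulting product system.

Next apply the isometry $v\mapsto Q(v-f(0))$. Because $I-Q$ is invertible, it has
a fixed point, and by the Cartan--Dieudonn\'e theorem it is a product of $n$
reflections with linearly independent normals. We have obtained a chain of length
$\kappa$. After multiplying $(H_i,X_i)$ by $\ve_i$, its last member has the
constant frame $Re_i$. In case (b) that member is the linear part of $y$.

Now replace the initial system by $x_t(u)=x(tu)/t$, where $x_0(u)=u$, and perturb
the data $\xi$ of the chain. These consist, for each transformation, of $z(0)$,
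$\varphi(0)$ and the Taylor polynomials of degree less than $N$ of the $\theta_i$
on the axes. Signs of frames are chosen as in the model chain, whose data we denote
by $\xi_0$. Let $F(t,\xi)$ be the array $c$ of the last member in case (a), and the
array $(x^{(\kappa)}(0),c,h)$ in case (b).

By (\ref{rib}) and the equations for $\theta_i$, the $N$-jet of each member is a
smooth function of these data and of the $N$-jet of the preceding member. So $F$ is
smooth near $(0,\xi_0)$. The conditions $z(0)\ne0$ and $H_i(0)\ne0$ persist there.

\begin{lemma}\label{l3}
The differential of $F(0,\cdot)$ at $\xi_0$ is surjective.
\end{lemma}

{\sl Proof.} We compute with Taylor series, to first order in a parameter $\tau$.
During the first stage write the frame as $X_i=e_i+\tau\sum_jS_{ij}e_j$, with $S$
skew. For a step in direction $i$ let $z=we_i+\tau\zeta$. For $j\ne i$ the equations
$\pa_lz=\theta_lX_l$ give $\pa_i\zeta_j=w'S_{ij}$ and $\pa_l\zeta_j=0$ for
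$l\ne i,j$. Hence
\[
\zeta_j=\eta_j(u_j)+\int_0^{u_i}w'S_{ij}\,du_i ,
\]
where $\eta_j$ is a free variation of the data. Substitute this in (\ref{rib}) and
reverse the sign of $\tilde X_i$. We get $\tilde S_{ij}=-S_{ij}+2\zeta_j/w$, and so
\begin{equation}\label{var}
\tilde S_{ij}=TS_{ij}+\frac{2\eta_j(u_j)}{w(u_i)},\qquad
\tilde S_{jl}=S_{jl}\qquad(j,l\ne i),
\end{equation}
with $T$ acting in the variable $u_i$.

Vary only the functions $\eta_j$, for one $j$, in the steps of direction $i$. At the
end of the first stage only $S_{ij}=-S_{ji}$ is nonzero. It can be any product
$a(u_i)g(u_j)$ with $a\in{\cal A}_{r_i}$ and $g$ an arbitrary jet, because later
steps in direction $j$ act on $g$ by invertible operators.

Let $Q_k$ be the linear part of the product of the first $k$ reflections, and write
the frame after them as $Q_k(e_i+\tau\sum_jS_{ij}e_j)$. A reflection whose data are
not varied leaves $S$ unchanged. Write the unit normal of the $k$-th mirror as
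$Q_{k-1}\mu^k$. The vector $\mu^k$ differs from this normal by a combination of the
earlier normals, so $\mu^1,\dots,\mu^n$ is a basis. Taking
\[
z=Q_{k-1}\Big(\mu^k+\tau\sum_l\eta^k_l(u_l)e_l\Big)
\]
adds $2(\mu^k_j\eta^k_i-\mu^k_i\eta^k_j)$ to $S_{ij}$. Summing over $k$, we can add
to $S_{ij}$ any function of $u_i$ and any function of $u_j$, independently for all
pairs $i<j$.

Thus, for each pair separately, $S_{ij}$ can be any product $b(u_i)g(u_j)$ with
$b\in{\cal B}_{r_i}$, or any such product with $i$ and $j$ interchanged. By (\ref{r}),
every monomial $u_i^pu_j^q$ with $p+q<N$ has $p\le r_i$ or $q\le r_j$. By normality
it is the lowest term of one of these products. The variation of $c^{ij}_{pq}$ is
$\ve_i\ve_j\pa_i^p\pa_j^qS_{ij}(0)$, so all variations of $c$ occur. This settles
case (a).

In case (b), also vary the function $g$ of (\ref{w}) in the last step of direction
$i$. The first stage still consists of product systems, and the reflections remain
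reflections, so $c$ does not change. The numbers $h^i_p$ change by
$\ve_i(\delta g)^{(p+1)}(0)$. The point $x^{(\kappa)}(0)$ changes by
$\delta g(0)e_i$, since the displacement at $u=0$ in each later transformation is
fixed by its data. This gives all the remaining directions. \qed

{\bf Dilation.} By Lemma~\ref{l3} and the implicit function theorem, there is a
fixed neighborhood of $F(0,\xi_0)$ that is covered by $F(t,\cdot)$ for all small $t$,
with $\xi$ close to $\xi_0$. The system $y_t(u)=y(tu)/t$ has the numbers
$t^{p+q}c^{ij}_{pq}(y)$ and $t^ph^i_p(y)$. Its array therefore tends to $F(0,\xi_0)$
as $t\to0$.

Fix a small $t>0$ and a chain from $x_t$ whose last member has the array of $y_t$.
Its frame at the origin is close to $R$ and has $c^{ij}_{00}=0$ for $i<j$, so it
equals $R$. Lemma~\ref{l1} now applies. Replacing each member $x^{(k)}(u)$ by
$tx^{(k)}(u/t)$ gives the required chain from $x$. \qed

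The last argument used only the array of $y$. It therefore also shows that, for any
$R$, every array $c$ with $c^{ij}_{00}=0$ belongs to some system with $X_i(0)=Re_i$.

\bigskip
\noindent{\sl Proof of Theorem \ref{t2}.} Take $R=I$ and $c^{ij}_{pq}=0$ for
$p+q<N-1$. By the preceding observation and the proof of Lemma~\ref{l1}, there is a
system $y$ with frame
\[
Y_i=e_i+\sum_jS_{ij}(u_i,u_j)e_j+O_N ,
\]
where $S$ is any prescribed skew matrix of this form that is homogeneous of degree
$N-1$. For $p+q=N-1$ let $E_p$ be the matrix with entries
$E_p^{ij}=\pa_i^p\pa_j^qS_{ij}$ and zero diagonal. The only restriction on these
matrices is $E_q=-E_p^T$. We choose them as follows.
\begin{itemize}
\item For $p<q$, put $E_p^{i,i+1}=1$, with indices modulo $n$, and all other entries $0$.
\item For $p=q$, which occurs when $N$ is odd, put $E_p^{ij}={\rm sign}(j-i)$.
\end{itemize}

{\bf Composition of a chain.} The next lemma is a case of the composition theorem of
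\cite{lm,dft}. We include a short proof.

\begin{lemma}\label{l4}
The final frame of a chain of length $K$ starting at $x=u$ is, up to signs, $Pe_i$,
where
\[
P=I-Z\Omega^{-1}Z^T,\qquad d\Omega=Z^TdZ,\qquad \Omega+\Omega^T=Z^TZ .
\]
Here $\Omega$ is an invertible $K\times K$ matrix, and the $i$-th row $\gamma_i^T$ of
the $n\times K$ matrix $Z$ depends only on $u_i$.
\end{lemma}

{\sl Proof.} We use induction on $K$. The relations imply that $P$ is orthogonal and
that
\[
Z^TP=-\Omega^T\Omega^{-1}Z^T,\qquad Z^TP^T=-\Omega\,\Omega^{-T}Z^T,\qquad
d(Z\Omega^{-1})=P\,dZ\,\Omega^{-1}.
\]
So the columns of $Z\Omega^{-1}$ are Combescure vectors for the frame $Pe_i$. Let
$\hat z$ be the Combescure vector of the next transformation. The form
$\Omega^{-T}Z^Td\hat z$ is then closed. Choose $\psi$ with
$d\psi=-\Omega^{-T}Z^Td\hat z$, and put $z=\hat z+Z\psi$.

We find $dz=P^Td\hat z+dZ\,\psi$, so the $i$-th component of $z$ depends only on $u_i$.
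We also find $d(\Omega\psi)=Z^Tdz$. Hence
\[
Z_+=(Z,z),\qquad
\Omega_+=\begin{pmatrix}\Omega&\Omega\psi\\ z^TZ-\psi^T\Omega^T&|z|^2/2\end{pmatrix}
\]
satisfy the same relations as $Z$ and $\Omega$. The Schur complement of $\Omega$ in
$\Omega_+$ is $|\hat z|^2/2\ne0$. Block inversion gives
$P_+=P-2\hat z\hat z^TP/|\hat z|^2$, in agreement with (\ref{rib}). \qed

Suppose now that a chain of length $K$ has $Pe_j=\ve_jY_j+O_N$ for some signs $\ve_j$.
Put $C=\Omega(0)^{-1}$ and $v^i_p=\gamma_i^{(p)}(0)\in\R^K$.

\begin{lemma}\label{l5}
Let $\sigma_{i,0}=1$ and $\sigma_{i,p}=\ve_i$ for $p\geq1$. Then for $i\ne j$
\[
(v^i_p)^TCv^j_q=\begin{cases}0,&p+q<N-1,\\
\sigma_{i,p}\,\ve_jE_p^{ij},&p+q=N-1.\end{cases}
\]
\end{lemma}

{\sl Proof.} Restrict everything to the $(u_i,u_j)$-plane. There $P_{ii}(0)=\ve_i$ and
$P_{ij}=-\ve_jS_{ij}+O_N$. Put $b_l=\Omega^{-1}\gamma_l$, so that
$P_{il}=\delta_{il}-\gamma_i^Tb_l$. From $\pa_i\Omega=\gamma_i\gamma_i'^T$ we obtain
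\[
\pa_ib_j=-(\gamma_i'^Tb_j)\,b_i,\qquad \pa_iP_{ij}=-(\gamma_i'^Tb_j)\,P_{ii}.
\]
Thus $\pa_ib_j=b_i\,\pa_iP_{ij}/P_{ii}$. Let a superscript $0$ denote the value at
$u_i=0$. Since $P_{ij}=O_{N-1}$, integration gives
\[
b_j=b_j^0+\ve_ib_i(0)(P_{ij}-P_{ij}^0)+O_N .
\]
Multiply by $\gamma_i^T$ and use $\gamma_i^Tb_i(0)=1-\ve_i+O_1$. The result is
\[
\gamma_i(u_i)^Tb^0_j(u_j)=-P^0_{ij}-\ve_i(P_{ij}-P^0_{ij})+O_N .
\]
This is the assertion with $(b_j^0)^{(q)}(0)$ in place of $Cv^j_q$.

On the $u_j$-axis the equation $\Omega b_j=\gamma_j$ reads
\[
\Omega(0)b^0_j(u_j)=\gamma_j(u_j)-\int_0^{u_j}\gamma_j(s)\,
\big(\gamma_j'(s)^Tb^0_j(u_j)\big)\,ds .
\]
So $(b^0_j)^{(q)}(0)$ equals $Cv^j_q$ plus a combination of the $Cv^j_{q'}$ with $q'<q$.
The lemma follows by induction on $q$. \qed

{\bf The rank estimate.} Let $\Lambda_p$ be the space of all $\ell\in\R^n$ for which
$\sum_i\ell_iv^i_p$ is a combination of the vectors $v^j_{p'}$ with $p'<p$. All these
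vectors lie in $\R^K$, so
\begin{equation}\label{K}
K\ge\sum_{p=0}^{N-1}(n-\dim\Lambda_p).
\end{equation}

Let $p+q=N-1$, $p\le q$, $\ell\in\Lambda_p$ and $\ell'\in\Lambda_q$. Write the two
corresponding relations as $\sum_if_i=0$ and $\sum_jf'_j=0$. Here $f_i$ is
$\ell_iv^i_p$ plus a combination of the $v^i_{p'}$ with $p'<p$, and $f'_j$ is formed in
the same way from $\ell'_jv^j_q$. The matrix $(f_i^TCf'_j)$ has zero row sums and zero
column sums. If its diagonal is deleted, the $i$-th row sum still equals the $i$-th
column sum. By Lemma~\ref{l5} this means
\begin{equation}\label{bal}
\ell_i\sum_jE_p^{ij}\ell'_j=\ell'_i\sum_jE_p^{ji}\ell_j\qquad(i=1,\dots,n),
\end{equation}
after the fixed signs $\sigma_{i,p}$ and $\ve_j$ have been absorbed in the coordinates
of $\ell$ and $\ell'$. When $p=q$ we have $p\ge1$, so the two changes of sign are the same.

{\it Case $p<q$.} Equation (\ref{bal}) says that the $n$ bilinear forms
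$\ell_i\ell'_{i+1}$ coincide on $\Lambda_p\times\Lambda_q$. If their common value is
identically zero, then for each $i$ either $\ell_i$ vanishes on $\Lambda_p$ or
$\ell'_{i+1}$ vanishes on $\Lambda_q$. The two codimensions then add up to at least $n$.
If it is not identically zero, all the $\ell_i$ are proportional on $\Lambda_p$ and all
the $\ell'_i$ are proportional on $\Lambda_q$, so both spaces are lines. Either way,
\[
\dim\Lambda_p+\dim\Lambda_q\le n .
\]

{\it Case $p=q$.} Taking $\ell'=\ell$ in (\ref{bal}) gives $\ell_i(E_p\ell)_i=0$ on
$\Lambda_p$. Let $J$ be the set of indices $i$ for which $\ell_i$ does not vanish
identically on $\Lambda_p$. Then $(E_p\ell)_i=0$ on $\Lambda_p$ for $i\in J$. If $i<i'$
are consecutive elements of $J$, it follows that
\[
0=(E_p\ell)_i-(E_p\ell)_{i'}=\ell_i+\ell_{i'} .
\]
Hence $\dim\Lambda_p\le1$.

Now (\ref{K}) gives $K\ge nm$ for $N=2m$, and $K\ge nm+n-1$ for $N=2m+1$. In both cases
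$K\ge\kappa(n,N)$. \qed

\bigskip
\noindent{\sl Proof of Theorem \ref{t3}.} Cross-differentiation of (\ref{ud}) gives
\begin{equation}\label{cross}
\begin{array}{l}
\pa_1\pa_2\alpha=-\pa_2M\,\pa_1\alpha-\pa_1M\,\pa_2\alpha,\\[2pt]
\pa_1\pa_3\alpha=-\pa_3M\,\pa_1\alpha+(\beta-\alpha)\,\pa_1\pa_3M/(1+\lambda^2),\\[2pt]
\pa_2\pa_3\alpha=-\pa_3M\,\pa_2\alpha+(\beta-\alpha)\,\pa_2\pa_3M/(1-\lambda^2).
\end{array}
\end{equation}
So the $N$-jet of $\tilde M$ depends smoothly on the $N$-jet of $M$, on $\beta(0)$ and on
the $N$-jets of $\alpha$ on the axes. The dilation $M(u)\mapsto M(tu)$ preserves chains
and makes $M$ constant in the limit $t\to0$. As before, it suffices to find a chain of
nonzero constant potentials, leading from $M(0)$ to the prescribed value $M_*$, at which
the map to the prescribed derivatives is a submersion.

For a constant potential put $(k_1,k_2,k_3)=(\lambda^2,-\lambda^2,-1)$. These numbers are
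distinct, and (\ref{ud}) reads $\pa_i\beta=k_i\pa_i\alpha$. A step in direction $i$ is now
given by $\alpha=w(u_i)$, $\beta=k_iw(u_i)$. It sends $M$ to $\sigma M$, where $\sigma=1$
for $i=1,2$ and $\sigma=-1$ for $i=3$.

Take the numbers $r_i$ defined above for $n=3$, with $N+1$ in place of $N$. Make $r_i$
steps in direction $i$, using the functions $w_k$ of Lemma~\ref{l2} with $h=1$. Finish with
two steps of the form $\alpha=1$, $\beta=c>0$. Let the first lead to a constant different
from $0$ and $M_*$, and the second to $M_*$. The length of the chain is
$\kappa(3,N+1)-1=\lfloor3N/2\rfloor+1$.

Let $S$, $a$, $b$ be the first variations of $M$, $\alpha$, $\beta$. In a step of direction
$i$ we have $\tilde S=-S+(b-k_ia)/(k_iw)$. The $i$-th equation of (\ref{ud}) gives
\[
\pa_i(b-k_ia)=2k_iw'S\quad(i=1,2),\qquad \pa_3(b+a)=-2w\,\pa_3S\quad(i=3).
\]
In all three cases $\sigma\tilde S=TS+G/w$, where $G$ depends only on the other two
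variables $u_j,u_l$.

By (\ref{cross}), $\pa_j\pa_la=-w\,\pa_j\pa_lS$ for $i=1,2$, and $\pa_1\pa_2a=0$ for $i=3$.
Together with (\ref{ud}) this yields $\sigma\pa_j\pa_l\tilde S=\pa_j\pa_lS$. At $u_i=0$ the
last identity says that $\pa_j\pa_lG=2\pa_j\pa_lS$. Since $k_j$ and $k_l$ differ from $k_i$,
the values of $G$ on the two axes can be chosen freely by varying the data.

For $S=S(u_i,u_j)$ we may therefore take $G=2\eta(u_j)$ with $\eta$ arbitrary. For
$S=S(u_j,u_l)$ we may take $G=2S$, which gives $\sigma\tilde S=S$. Up to sign these are
the rules (\ref{var}). So before the last two steps $S$ can be any product of an element
of ${\cal A}_{r_i}$ in $u_i$ and a jet in $u_j$.

In a step with $\alpha=1$, $\beta=c$ we have $\tilde S=-S+b/c-a$. By (\ref{cross}), the
derivatives $\pa_1\pa_2S$, $\pa_1\pa_3S$, $\pa_2\pa_3S$ are multiplied respectively by
\[
-1,\qquad-\frac{\lambda^2+c^2}{c(1+\lambda^2)},\qquad
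\frac{\lambda^2-c^2}{c(1-\lambda^2)} .
\]
These factors are nonzero, because the new potential $\ln(c/\lambda)$ is nonzero. Varying
only the data of the last step gives
\[
\tilde S={\rm const}+\sum_i(k_i/c-1)\,a_i(u_i)
\]
with arbitrary $a_i$. Here $c\neq k_i$ for all $i$, since $c>0$ and the last step changes
the potential.

The final variations thus include all functions of one variable, and hence all products of
an element of ${\cal B}_{r_i}$ in $u_i$ and a jet in $u_j$. Since $r_i+r_j\ge N-1$,
normality gives every monomial $u_i^pu_j^q$ with $p+q\le N$, as in Lemma~\ref{l3}. \qed

\medskip
{\sl Remark.} Theorem~\ref{t2} shows that $\kappa(n,N)$ is the best number valid for all
initial systems. We do not know the best number for each individual initial system, but it
is always of the same order. Indeed, one transformation acts on $(N-1)$-jets of frames
through $nN$ parameters, while these jets form a manifold of dimension $n(n-1)N(N+1)/4$. By
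Sard's theorem, from any initial system almost every jet needs at least $(n-1)(N+1)/4$
transformations. The same count shows that almost every $N$-jet of a potential needs at
least $N/2$. So Theorem~\ref{t3} has the right order of growth, although we do not claim
that its constant is optimal.

If $x(0)\ne y(0)$ in Theorem~\ref{t1}(b), one preliminary reflection restores the hypothesis,
so $\kappa+1$ transformations suffice. Some restriction on $N$ is needed in that statement.
Take $n=N=2$, so that $\kappa=2$. A chain of two transformations that returns the point
$x(0)$ to itself either has $\varphi(0)=0$ in both steps or reflects twice in the same mirror
at $u=0$. It therefore preserves either the numbers $|H_i(0)|$ or the frame at the origin. We
have not determined the exact length for full jets of order $N\le5$.

\end{document}
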